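\documentclass{llncs}
\usepackage{amsmath,amssymb,stmaryrd}

\newcommand{\DL}{\mathcal{ALCQIO}}
\newcommand{\DLb}{\mathcal{ALCQIO}_{b}}
\newcommand{\DLre}{\mathcal{ALCQIO}_{b,Re}}
\newcommand{\mm}{\mathcal{M}}
\newcommand{\nn}{\mathcal{N}}
\newcommand{\assoc}{\mathit{assoc}}
\newcommand{\ext}{\mathit{ext}}
\newcommand{\Up}{\mathit{Up}}
\newcommand{\cut}{\mathit{cut}}
\newcommand{\Reach}[3]{#1\xrightarrow{#2}#3}

\begin{document}

\title{Reachability in $\DL$ by permuting pointers}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subtitle{A short proof of the reduction to finite satisfiability}
\institute{}
\maketitle

\begin{abstract}
The description logic $\DLre$ extends $\DL$ with Boolean combinations of inclusions and with reachability assertions. Kotek, \v{S}imkus, Veith and Zuleger reduced its finite satisfiability and implication problems, in polynomial time, to finite satisfiability in $\DL$. We give a short proof of their theorem. The original argument repairs a structure one cycle at a time and tracks a measure of progress. We instead reassign all pointers in one greedy pass, which succeeds by the pigeonhole principle. The reduction uses three axiom schemes and adds no elements to the universe.
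\end{abstract}

\section{Introduction}

\emph{Description logics} speak about labeled graphs by means of concepts, which denote sets of vertices, and roles, which denote sets of edges. The heap of a program is such a graph. In the logic $\DL$, nominals can name the targets of variables, functional roles can stand for pointer fields, and number restrictions on inverse roles can limit sharing. What $\DL$ cannot say is that every cell of a list or a tree is reachable from its root.

Kotek, \v{S}imkus, Veith and Zuleger~\cite{KSVZ14} added assertions of this kind and called the resulting logic $\DLre$. They showed that, over finite structures, its satisfiability and implication problems reduce in polynomial time to satisfiability and unsatisfiability in $\DL$. Their proof replaces reachability by two weaker conditions and then restores it by repeatedly exchanging two pointers. To show that this terminates, they minimize a weight over all sets of vertices from which the graph is reachable, locate the members of a minimizer on cycles, and prove a seven-part lemma on the effect of an exchange. To express the weaker conditions, they adjoin exponentially many elements, axiomatize a successor relation on them, and relativize the input formula to the old universe.

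\emph{Our contribution:} We prove the same theorem without either construction.
\begin{itemize}
\item The repair process is replaced by a direct greedy construction of a permutation (Lemma~\ref{lem:greedy}). The proof needs no analysis of cycles, no weights and no intermediate structures.
\item The adjoined elements are replaced by a role that sends each element to a representative of its type (Lemma~\ref{lem:reduction}). No successor relation or relativization is needed.
\end{itemize}
The reductions are proved from the definitions. The only result we import is the complexity of $\DL$ itself, and it is used only to deduce the complexity of $\DLre$.

\paragraph{Related Work.}
\emph{Description logics with reachability.} The overall plan comes from~\cite{KSVZ14}. Conditions (a) and (b) of Lemma~\ref{lem:greedy} correspond to the semi-connectedness and the useful labelings of that paper, and Lemma~\ref{lem:perm} extends its invariance lemma from transpositions to permutations. Comparing labels bit by bit, and refuting reachability with a fresh concept, also appear there. The same authors treat forests in~\cite{KSVZ15}. Jung, Lutz and Zeume~\cite{JLZ19} prove NEXPTIME-completeness for $\mathcal{ALCOIF}$ with regular role expressions, provided that each starred expression contains no functional role or only one role name; see also~\cite{JLZ20}. The assertions considered here may combine several functional roles.

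\emph{Two-variable logics.} Finite satisfiability is decidable for two-variable logic with counting and two forests of ranked trees~\cite{CW13}, and for two-variable logic without counting and any number of successor relations~\cite{JMW26}. These logics can relate two roles on the same pair of elements. Our proof permutes different roles independently and does not apply to them.

\emph{Euler tours and derivation trees.} Our greedy rule keeps one designated choice in each block for last. It adapts the last-exit rule for Euler tours of van Aardenne-Ehrenfest and de Bruijn~\cite{AB51}. Similar criteria, in which counting and connectivity together yield a tree, are known for communication-free Petri nets and context-free grammars~\cite{Esp97,VSS05}.

\section{The Formalism and an Example}

We recall the logic of~\cite{KSVZ14}. A vocabulary consists of atomic concepts, nominals and atomic roles, and some atomic roles are declared \emph{functional}. A \emph{structure} $\mm$ has a finite nonempty universe $M$. It interprets atomic concepts as subsets of $M$, nominals as singletons, and atomic roles as binary relations, which must be partial functions for functional roles. Satisfiability and implication are always meant over these finite structures.

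\begin{definition}[$\DL$ and $\DLb$]
A \emph{role} is an atomic role $s$ or its inverse $s^-$. \emph{Concepts} are built from atomic concepts and nominals by $\sqcap$, $\sqcup$, $\neg$, $\exists r.C$ and $\exists^{\le n}r.C$, where $r$ is a role. The first three operations denote intersection, union and complement. The last two denote the sets of elements with at least one, respectively at most $n$, $r$-successors in $C^\mm$. An \emph{inclusion} $C\sqsubseteq D$ holds in $\mm$ if $C^\mm\subseteq D^\mm$. An $\DL$-formula is a conjunction of inclusions, and an $\DLb$-formula is a Boolean combination of inclusions.
\end{definition}

We write $C\equiv D$ for $(C\sqsubseteq D)\land(D\sqsubseteq C)$. The concepts $\top$ and $\bot$ denote $M$ and $\emptyset$, and serve as the empty intersection and the empty union. Numbers may be written in unary or in binary.

A directed graph is \emph{connected from} a set $B$ of vertices if every vertex can be reached from $B$ by a directed path, possibly of length zero.

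\begin{definition}[$\DLre$]
A \emph{reachability assertion} has the form $\Reach{B}{S}{A}$, where $A,B$ are atomic concepts and $S$ is a set of functional roles. An $\DLre$-formula is a conjunction
\[
\Phi=\varphi\land\bigwedge_{i=1}^{h}\bigl(\Reach{B_i}{S_i}{A_i}\bigr)\land\bigwedge DI,
\]
where $\varphi\in\DLb$ and $DI$ is a set of disjointness assertions $A\sqcap A'\equiv\bot$. The assertions must be \emph{compatible}: if $i\ne j$ and $S_i\cap S_j\ne\emptyset$, then $DI$ contains $A_i\sqcap A_j\equiv\bot$. Put
\[
\assoc(\Phi)=\varphi\land\bigwedge_{i=1}^{h}(B_i\sqsubseteq A_i)\land\bigwedge DI .
\]
Let $D_i^\mm$ be the graph on $A_i^\mm$ with an edge $(u,v)$ whenever $(u,v)\in s^\mm$ for some $s\in S_i$. Then $\mm\models\Phi$ means that $\mm\models\assoc(\Phi)$ and each $D_i^\mm$ is connected from $B_i^\mm$.
\end{definition}

\paragraph{Example.}
The formula $(H\equiv\mathit{head})\land(\Reach{H}{\{\mathit{next}\}}{L})$ makes $L$ a list segment starting at the nominal $\mathit{head}$. Asking only that every other cell of $L$ have a predecessor in $L$ is too weak. It admits three cells $a,b,c$ with head $a$, an edge $a\to b$ and a loop $c\to c$. If we hand the outgoing pointer of $c$ to $b$, we obtain the list $a\to b\to c$. The proof below makes all such transfers at once.

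\section{Deciding Satisfiability and Implication in $\DLre$}

\begin{theorem}[Kotek, \v{S}imkus, Veith and Zuleger]\label{th:main}
From $\DLre$-formulae $\Phi_1$ and $\Phi_2$ one can compute, in polynomial time, $\DL$-formulae $\mu$ and $\kappa$ over an extended vocabulary such that
\begin{itemize}
\item[(1)] $\Phi_1$ is satisfiable iff $\mu$ is satisfiable;
\item[(2)] $\Phi_1$ implies $\Phi_2$ iff $\kappa$ is unsatisfiable.
\end{itemize}
Moreover,
\begin{itemize}
\item[(3)] satisfiability and non-implication in $\DLre$ are NEXPTIME-complete.
\end{itemize}
\end{theorem}

In~\cite{KSVZ14} the last item is worded for implication. As (2) shows, the NEXPTIME bound concerns the existence of a counterexample, so implication itself is coNEXPTIME-complete.

\paragraph{Outline of proof.}
Elements of the same type can trade their outgoing pointers without affecting $\assoc(\Phi)$ (Section~\ref{se:types}). Two conditions guarantee that some such trade makes a graph connected (Section~\ref{se:greedy}). Both conditions hold in every model of $\Phi$ and can be expressed by a short formula (Section~\ref{se:formula}). The theorem follows in Section~\ref{se:final}.

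\subsection{Types and permutations}\label{se:types}

Fix an $\DLre$-formula $\Phi$. Let $\Gamma$ be the set of all concepts occurring in $\assoc(\Phi)$, including subconcepts. In particular, $\Gamma$ contains every $A_i$ and $B_i$. The \emph{type} of an element $u$ of $\mm$ is $\{C\in\Gamma\mid u\in C^\mm\}$. For a binary relation $E$ and a permutation $\pi$ of its underlying set, let
\[
\pi E=\{(\pi(u),v)\mid (u,v)\in E\}.
\]
Thus $\pi(u)$ takes over the outgoing edges of $u$. If $E$ is a partial function, then so is $\pi E$.

\begin{lemma}\label{lem:perm}
For each atomic role $s$, let $\pi_s$ be a permutation of $M$ that preserves types in $\mm$. Obtain $\nn$ from $\mm$ by replacing each $s^\mm$ with $\pi_s s^\mm$. Then $C^\nn=C^\mm$ for all $C\in\Gamma$. In particular, $\mm$ and $\nn$ agree on $\assoc(\Phi)$.
\end{lemma}

\begin{proof}
We use induction on $C$. Atomic concepts, nominals and Boolean operations are immediate. Let $C$ be $\exists r.D$ or $\exists^{\le n}r.D$, where $D^\nn=D^\mm$.

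If $r=s$, the $s$-successors of $\pi_s(u)$ in $\nn$ are those of $u$ in $\mm$. Hence $\pi_s(u)\in C^\nn$ iff $u\in C^\mm$ iff $\pi_s(u)\in C^\mm$.

If $r=s^-$, the $s$-predecessors of an element in $\nn$ are the images under $\pi_s$ of its $s$-predecessors in $\mm$. Since $\pi_s$ preserves $D^\mm$, the number of them in $D$ is unchanged. \qed
\end{proof}

\subsection{Connecting a graph in one pass}\label{se:greedy}

\begin{lemma}\label{lem:greedy}
Let $(V,E)$ be a finite directed graph, let $B\subseteq V$, and let $V_1,\dots,V_m$ be a partition of $V$ into blocks. Suppose that
\begin{itemize}
\item[(a)] every vertex outside $B$ has a predecessor, and
\item[(b)] every block $V_j$ has a vertex $\ell_j$, its \emph{leader}, which is in $B$ or has a predecessor in an earlier block.
\end{itemize}
Then there is a permutation $\pi$ of $V$, mapping each block onto itself, such that $(V,\pi E)$ is connected from $B$.
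\end{lemma}

\begin{proof}
For each $v\notin B$ fix a predecessor $p(v)$, taken from an earlier block if $v$ is a leader. Start with $X=Y=V$ and repeat the following until both sets are empty.
\begin{enumerate}
\item Choose $y\in Y$ that is not $p(v)$ for any $v\in X\setminus B$.
\item Choose $x\in X$ in the block of $y$, taking the leader only if there is no other choice.
\item Set $\pi(y)=x$, delete $x$ from $X$, and delete $y$ from $Y$.
\end{enumerate}
The sets $X$ and $Y$ always have equally many elements in each block, so step~2 is possible. For step~1, let $V_j$ be the first block that meets $X$. Then $\ell_j\in X$, because leaders are taken last. The earlier blocks do not meet $Y$, so $\ell_j\in B$ or $p(\ell_j)\notin Y$. Thus $\ell_j$ excludes no element of $Y$, and every other element of $X$ excludes at most one. As $|X|=|Y|$, some $y$ can be chosen. The process therefore defines a permutation $\pi$ that preserves the blocks.

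Let $v\notin B$. Step~1 cannot choose $p(v)$ while $v$ is in $X$, so $\pi(p(v))$ leaves $X$ strictly later than $v$. Also $(\pi(p(v)),v)\in\pi E$. By induction in reverse order of deletion from $X$, every vertex is reachable from $B$ in $(V,\pi E)$. \qed
\end{proof}

\subsection{Removing the reachability assertions}\label{se:formula}

Let $k=|\Gamma|$. For each $1\le i\le h$, take a fresh functional role $t_i$ and fresh atomic concepts $P_{i,1},\dots,P_{i,k}$. The role $t_i$ will point to leaders. The concepts hold the binary digits of the \emph{$i$-rank} of an element $u$, defined as the sum of $2^{j-1}$ over all $j$ with $u\in P_{i,j}^\mm$. For $s\in S_i$ put
\[
\Up_{i,s}=\bigsqcup_{1\le j\le k}\Bigl(\neg P_{i,j}\sqcap\exists s.P_{i,j}\sqcap\bigsqcap_{j<l\le k}(\neg P_{i,l}\sqcup\exists s.P_{i,l})\Bigr).
\]
This says that along $s$ some digit rises and no higher digit falls. Since $s$ is functional, $\Up_{i,s}$ holds exactly at the elements that have an $s$-successor of larger $i$-rank.

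Let $\ext(\Phi)$ be the conjunction of $\assoc(\Phi)$ and the following formulae, for all $1\le i\le h$:
\begin{align}
A_i&\sqsubseteq B_i\sqcup\bigsqcup_{s\in S_i}\exists s^-.A_i,\tag{E1}\label{e1}\\
C&\equiv\exists t_i.C\qquad\text{for each }C\in\Gamma\cup\{P_{i,1},\dots,P_{i,k}\},\tag{E2}\label{e2}\\
A_i&\sqsubseteq\exists t_i.\Bigl(B_i\sqcup\bigsqcup_{s\in S_i}\exists s^-.(A_i\sqcap\Up_{i,s})\Bigr).\tag{E3}\label{e3}
\end{align}
This is an $\DLb$-formula. It is computable in polynomial time, since $k$ is linear in the length of $\Phi$ and each $\Up_{i,s}$ has $O(k^2)$ symbols.

\begin{lemma}\label{lem:reduction}
$\Phi$ is satisfiable iff $\ext(\Phi)$ is satisfiable.
\end{lemma}

\begin{proof}
($\Rightarrow$) Let $\mm\models\Phi$, and fix $i$. List $A_i^\mm$ by nondecreasing distance from $B_i^\mm$ in $D_i^\mm$. Every listed element outside $B_i^\mm$ has a predecessor earlier in the list, so \eqref{e1} holds.

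Number the types in the list $0,1,2,\dots$ in order of first appearance. There are at most $2^k$ types, so we can interpret the $P_{i,j}$ to make the $i$-rank of each $u\in A_i^\mm$ the number of its type. Let $t_i(u)$ be the first listed element with the type of $u$. For $u\notin A_i^\mm$, use rank $0$ and $t_i(u)=u$. Then \eqref{e2} holds. The first listed element of a type is in $B_i^\mm$ or has a predecessor earlier in the list, and such a predecessor has smaller $i$-rank. This gives \eqref{e3}.

($\Leftarrow$) Let $\mm\models\ext(\Phi)$, and fix $i$. Divide $A_i^\mm$ into blocks according to type and $i$-rank, and order the blocks by nondecreasing $i$-rank. We check the conditions of Lemma~\ref{lem:greedy} for $D_i^\mm$ and $B_i^\mm$. Condition (a) is \eqref{e1}. For (b), take any element $u$ of a block. Then $t_i(u)$ exists by \eqref{e3}, and lies in the same block by \eqref{e2}. By \eqref{e3}, it is in $B_i^\mm$ or has a predecessor in $D_i^\mm$ of smaller $i$-rank, hence in an earlier block. So Lemma~\ref{lem:greedy} provides a type-preserving permutation $\pi_i$ of $A_i^\mm$.

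For an atomic role $s$, the sets $A_i^\mm$ with $s\in S_i$ are pairwise disjoint, by compatibility. Let $\pi_s$ act as $\pi_i$ on each of them and as the identity elsewhere, and form $\nn$ as in Lemma~\ref{lem:perm}. Then $\nn\models\assoc(\Phi)$. Each edge $(u,v)$ of $D_i^\mm$ gives an edge $(\pi_i(u),v)$ of $D_i^\nn$. By the choice of $\pi_i$, the graph $D_i^\nn$ is connected from $B_i^\nn=B_i^\mm$. Hence $\nn\models\Phi$. \qed
\end{proof}

\subsection{Implication and NEXPTIME-completeness}\label{se:final}

We remove Boolean connectives between inclusions by the standard spy-point technique~\cite{BS95,Tob00}.

\begin{lemma}\label{lem:bool}
From $\psi\in\DLb$ one can compute an equisatisfiable $\DL$-formula in polynomial time.
\end{lemma}

\begin{proof}
Take a fresh nominal $o$ and a fresh non-functional role $r$. Turn $\psi$ into a concept $\widehat\psi$ by replacing each inclusion $C\sqsubseteq D$ with $\neg\exists r.(C\sqcap\neg D)$, and $\land,\lor$ with $\sqcap,\sqcup$. The required formula is
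\[
(\top\sqsubseteq\exists r^-.o)\land(o\sqsubseteq\widehat\psi).
\]
The first conjunct says that every element is an $r$-successor of $o$, and any structure can be expanded to satisfy it. When it holds, the second conjunct is equivalent to $\psi$. \qed
\end{proof}

\begin{proof}[of Theorem~\ref{th:main}]
(1) Obtain $\mu$ by applying Lemma~\ref{lem:bool} to $\ext(\Phi_1)$, and use Lemma~\ref{lem:reduction}.

(2) A graph fails to be connected from $B$ iff some nonempty set of vertices avoids $B$ and is closed under predecessors. Indeed, no path from $B$ can enter such a set, and the unreachable vertices form one if there are any. Take a fresh atomic concept $Z$. For each reachability assertion $\beta=(\Reach{B}{S}{A})$ of $\Phi_2$, the formula
\[
\cut_\beta=\neg(Z\sqsubseteq\bot)\land(Z\sqsubseteq A\sqcap\neg B)\land\bigwedge_{s\in S}(A\sqcap\exists s.Z\sqsubseteq Z)
\]
says that $Z$ is such a set in the graph of $\beta$. Hence $\Phi_1$ fails to imply $\Phi_2$ iff
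\[
\Phi_1\land\Bigl(\neg\assoc(\Phi_2)\lor\bigvee_\beta\cut_\beta\Bigr)
\]
is satisfiable. The second conjunct is in $\DLb$, so this is an $\DLre$-formula with the reachability and disjointness assertions of $\Phi_1$. Applying (1) to it gives $\kappa$.

(3) Finite satisfiability in $\DL$ is NEXPTIME-complete by two published results. Pratt-Hartmann~\cite{PH05} proved that finite satisfiability of two-variable first-order logic with counting, $C^2$, is in NEXPTIME, even with numbers in binary. The standard translation embeds $\DL$ in $C^2$ in polynomial time, with counting quantifiers expressing that nominals are singletons and that roles are functional. Tobies~\cite[Corollary~3.3 and Lemmas~3.6, 3.7, 4.4]{Tob00} reduced a NEXPTIME-hard torus tiling problem to the satisfiability of $\DL$-formulae that have only finite models.

The upper bounds in (3) now follow from (1) and (2). For the lower bounds, $\DLre$ contains $\DL$, and a formula is satisfiable iff it does not imply $\top\sqsubseteq\bot$. \qed
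\end{proof}

\paragraph{Comment.}
Functionality of the roles in $S_i$ was used only to compare ranks. In $C^2$, the concept $\exists s^-.(A_i\sqcap\Up_{i,s})$ in \eqref{e3} can be replaced by $\exists y\,(s(y,x)\land A_i(y)\land y<_i x)$, where $y<_i x$ is the quantifier-free comparison of $i$-ranks, of size $O(k^2)$. The proof of Lemma~\ref{lem:reduction} then works for arbitrary atomic roles, and so does the argument for implication. Thus (3) remains true when reachability assertions may use non-functional roles.

\end{document}
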